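\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[sf,bf,small,raggedright]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PROB}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of the uniform concentration of the spectral norm of Erd\H{o}s-R\'enyi random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lugosi, Mendelson, and Zhivotovskiy proved that the spectral norm of the adjacency matrix $A_p$ of the Erd\H{o}s-R\'enyi random graph process concentrates around its mean uniformly over $p\in[64\log n/n,1]$, with a sub-Gaussian tail. We give a short proof in which the only external tool is Doob's maximal inequality. A weighted count of walks bounds the moments of $\|A_p\|$ for a single $p$, and the reverse martingale $A_p/p$ makes the bound uniform. No information on eigenvectors or on the centered matrix $A_p-\E A_p$ is needed. The proof also gives a wider range of $p$ and a much smaller constant.
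\end{abstract}

\section{Introduction}

Attach to the pairs $\{i,j\}$ of distinct elements of $[n]=\{1,\ldots,n\}$ independent labels $U_{i,j}$, uniformly distributed on $[0,1]$. Let $G_p$ be the graph on $[n]$ whose edges are the pairs with $U_{i,j}<p$, and let $A_p$ be its adjacency matrix. Each $G_p$ has the law of the random graph $G(n,p)$, and $(A_p)_{p\in[0,1]}$ is the \emph{Erd\H{o}s-R\'enyi random graph process}. We write $\lambda_p=\|A_p\|$ for the spectral norm, which is also the largest eigenvalue.

Much is known about $\lambda_p$ for one value of $p$. Krivelevich and Sudakov \cite{KrSu03} found its first-order asymptotics, and its fluctuations were studied by F\"uredi and Koml\'os \cite{FuKo81}, Janson \cite{Jan05}, and Erd\H{o}s, Knowles, Yau, and Yin \cite{ErKnYaYi13}. Alon, Krivelevich, and Vu \cite{AlKrVu02} showed that $\lambda_p-\E\lambda_p$ is sub-Gaussian with a constant that depends on neither $n$ nor $p$.

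The main theorem of Lugosi, Mendelson, and Zhivotovskiy \cite[Theorem 1]{LuMeZh20} says that a bound of this form holds for all $p\ge 64\log n/n$ at once. Their proof, the only one we are aware of, first controls $\|A_p-\E A_p\|$ uniformly in $p$, using \cite{AlKrVu02} and the sharp norm bound of Bandeira and van Handel \cite{BaVH16}. It then establishes a uniform delocalization inequality for the top eigenvector, following Mitra \cite{Mit09}. It concludes with the Dvoretzky-Kiefer-Wolfowitz inequality \cite{Mas90} and the entropy method. Chen, Hu, and Li \cite{ChHuLi25} later built on the first of these steps to treat Laplacian matrices.

In this paper we prove the theorem without any of these ingredients. The argument has two steps. First, we bound $\E\lambda_p^k$ by the expected number of walks in $G_p$. Giving each walk a suitable weight reduces the count to an induction on the length, with one inequality to check. Second, $A_p/p$ is a martingale when $p$ runs backwards, so Doob's inequality extends a moment bound at $q$ to the whole interval $[q,5q/4]$. The resulting probabilities form a geometric series, and the expectation and tail bounds follow together.

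Several of the ideas are borrowed. Bounding eigenvalues by counting walks, with steps along new and old edges treated separately, is the classical trace method \cite{FuKo81,Vu07}. Accounting for a walk one step at a time is also the principle of the factor-assignment schemes for graph matrices \cite{JPRTX21,ChDOXu26}. The martingale is the matrix form of the well-known reverse martingale $F_N(p)/p$, where $F_N$ is the uniform empirical distribution function \cite{ShWe86}. Geometric intervals and the lower bound by the average degree are both used in \cite{LuMeZh20}. What we believe to be new is the weight \eqref{eq:weight}, which lets the trace method, applied to the uncentered matrix, locate $\lambda_p$ up to an additive constant.

Section \ref{sec:results} contains the statements and Section \ref{sec:proofs} the proofs.

\section{Results}
\label{sec:results}

Let $I_n=[5\log n/n,1]$. Logarithms are natural, and a supremum over an empty interval is $0$. Since $I_n\supset[64\log n/n,1]$, the following statement contains \cite[Theorem 1]{LuMeZh20}.

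\begin{theorem}
\label{thm:unif}
Let $C=400$. For every $n$,
\[
\E\sup_{p\in I_n}|\lambda_p-\E\lambda_p|\le C~,
\]
and for every $t\ge 2C$,
\[
\PROB\left\{\sup_{p\in I_n}|\lambda_p-\E\lambda_p|\ge t\right\}\le \exp(-t^2/128)~.
\]
\end{theorem}

For comparison, the constant in \cite{LuMeZh20} is $5\times10^8$. We deduce the theorem from a bound with an explicit centering.

\begin{proposition}
\label{prop:np}
For every $n$ and every $t\ge 75$,
\[
\PROB\left\{\sup_{p\in I_n}|\lambda_p-np|> t\right\}\le \exp(-t^2/100)~.
\]
\end{proposition}

The factor $5$ in the definition of $I_n$ may be replaced by any positive constant, at the price of a larger $C$; see the remark at the end of Section \ref{sec:unifproof}. Proposition \ref{prop:np} cannot hold on all of $[0,1]$, because $\lambda_{1/n}\to\infty$ in probability \cite{KrSu03}. We do not address the question, raised in \cite{LuMeZh20}, of whether Theorem \ref{thm:unif} holds there.

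\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:unif}}
\label{sec:unifproof}

We use Doob's inequality in its simplest form: a nonnegative submartingale $X_1,\ldots,X_m$ satisfies $\PROB\{\max_i X_i>1\}\le\E X_m$. It gives the following lemma, which is the source of all uniformity in $p$.

\begin{lemma}
\label{lem:doob}
Let $f$ be a nonnegative convex function on the space of symmetric $n\times n$ matrices, and let $q\in(0,1]$. Then
\[
\PROB\left\{\exists\, p\in[q,1]:\ f\left(\tfrac{q}{p}A_p\right)>1\right\}\le \E f(A_q)~.
\]
\end{lemma}

\begin{proof}
Conditionally on $\mathcal F_p=\sigma(A_u:u\ge p)$, the label of each edge of $G_p$ is uniform on $[0,p)$. Hence $\E[A_r/r\mid\mathcal F_p]=A_p/p$ for $0<r\le p$. By Jensen's inequality, as $p$ decreases from $1$ to $q$, the process $f(\frac qp A_p)$ is a submartingale that ends at $f(A_q)$. Apply Doob's inequality on finite sets increasing to $\{q\}\cup(\mathbb Q\cap[q,1])$. This suffices, as the paths are left-continuous in $p$.
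\end{proof}

The second lemma concerns a single random graph. It is proved in Section \ref{sec:walks}.

\begin{lemma}
\label{lem:walks}
Let $q\in(0,1]$ and let $s,L>0$ satisfy
\begin{equation}
\label{eq:cond}
4s+2\le L\qquad\text{and}\qquad nq+4qs+\min(2qs^2,\,4s)\le L-3~.
\end{equation}
Then $\E\lambda_q^k\le nL^{k-1}$ for every even integer $k\in[2,sL]$.
\end{lemma}

\medskip
\noindent
{\bf Proof of Proposition \ref{prop:np}.}
The case $n=1$ is trivial, so let $n\ge2$. Put $\tau=2t/5\ge30$. We claim that for each $q\in[4\log n/n,1]$,
\begin{equation}
\label{eq:claim}
\PROB\left\{\exists\, p\in[q,1]:\ |\lambda_p-np|>2\tau p/q\right\}\le 5q\,2^{-\tau^2/10}~.
\end{equation}
Write $\ell=\log(1/q)$ and note that $4\ell\le4\log n\le nq$.

\smallskip
\emph{Upper deviations.} Take
\[
L=nq+\tau\qquad\text{and}\qquad s=\max(\ell,\tau/9)~.
\]
The first condition in \eqref{eq:cond} holds because $4s+2\le4\ell+4\tau/9+2\le L$. For the second, we need $4qs+\min(2qs^2,4s)\le\tau-3$. If $s=\ell$, the left side is at most $4q(\ell+\ell^2/2)\le4qe^{\ell}=4$. If $s=\tau/9$, it is at most $8\tau/9$. Both bounds suffice.

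Let $k$ be the largest even integer not exceeding $sL$, and let $f(A)=\|A\|^k/(L+\tau)^k$. The event $\lambda_p>np+2\tau p/q$ is exactly $f(\frac qpA_p)>1$. By Lemmas \ref{lem:doob} and \ref{lem:walks}, the probability that it occurs for some $p\in[q,1]$ is at most
\[
\E f(A_q)\le\frac nL\left(1+\frac\tau L\right)^{-k}
\le\frac1q\,2^{-k\tau/L}
\le\frac4q\,2^{-s\tau}
\le4q\,2^{-\tau^2/10}~.
\]
The second inequality uses $1+u\ge2^u$ on $[0,1]$, and the third uses $k\ge sL-2$ and $\tau\le L$. The last follows from $2^{-3\ell}\le q^2$ and
\begin{equation}
\label{eq:stau}
s\tau=3s+(\tau-3)s\ge3\ell+\tau^2/10~.
\end{equation}

\smallskip
\emph{Lower deviations.} Let $d(A)=\frac1n\sum_{i,j}A_{i,j}$, so that $d(A)\le\|A\|$, and let
\[
g(A)=\exp\big(\theta(nq-2\tau-d(A))\big)~,\qquad\theta=\tau/q~.
\]
If $\lambda_p<np-2\tau p/q$, then $g(\frac qpA_p)>1$. The variable $d(A_q)$ is $2/n$ times a binomial with parameters $\binom n2$ and $q$. Since $e^{-u}-1\le-u+u^2/2$ for $u\ge0$,
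\[
\E e^{-\theta d(A_q)}\le\exp\left(\tbinom n2q\,(e^{-2\theta/n}-1)\right)\le\exp\left(-\theta(n-1)q+\theta^2q\right)~.
\]
By Lemma \ref{lem:doob} and $1/q\ge1+\ell$, the probability of a lower deviation for some $p\in[q,1]$ is at most
\[
\E g(A_q)\le e^{\tau-\tau^2/q}\le e^{\tau-\tau^2-\ell}\le q\,2^{-\tau^2/10}~.
\]
This proves \eqref{eq:claim}.

\smallskip
Every $p\in I_n$ lies in $[q,5q/4]$ for some $q=(4/5)^j\ge4\log n/n$ with $j\ge1$, and then $2\tau p/q\le t$. Summing \eqref{eq:claim} over these values of $q$, whose sum is at most $4$, we get
\[
\PROB\left\{\sup_{p\in I_n}|\lambda_p-np|>t\right\}\le20\cdot2^{-2t^2/125}\le20e^{-0.011t^2}\le e^{-t^2/100}~,
\]
where the last step uses $t\ge75$. \qed

\medskip
\noindent
{\bf Proof of Theorem \ref{thm:unif}.}
Let $Y=\sup_{p\in I_n}|\lambda_p-np|$. Proposition \ref{prop:np} gives $\E Y\le75+\int_{75}^\infty e^{-t^2/100}\,dt<76$. As $|\E\lambda_p-np|\le\E Y$ for $p\in I_n$,
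\[
\sup_{p\in I_n}|\lambda_p-\E\lambda_p|\le Y+\E Y<Y+76~.
\]
The left side therefore has expectation at most $152$. For $t\ge800$, it is at least $t$ with probability at most $\PROB\{Y>0.9t\}\le e^{-0.0081t^2}\le e^{-t^2/128}$. \qed

\begin{remark}
For any $\eps\in(0,1]$, Proposition \ref{prop:np} holds on $[5\eps\log n/n,1]$ for $t\ge75/\eps$, and so Theorem \ref{thm:unif} holds there with $C=400/\eps$. To see this, run the proof with $q\ge4\eps\log n/n$, $\tau\ge30/\eps$, and $s=\max(\eps\ell,\tau/9)$. From $\ell\le\log n+1/(nq)$ we get $4\eps\ell\le nq+2$, so \eqref{eq:cond} still holds. In \eqref{eq:stau}, write $s\tau=3s/\eps+(\tau-3/\eps)s$ instead. Nothing else changes.
\end{remark}

\subsection{Counting walks}
\label{sec:walks}

A walk can be extended along a new edge, in fewer than $n$ ways that each cost a factor $q$, or along an edge that it has already used, at no cost. The first kind of step gives the growth rate $nq$. The second kind may offer many choices, and the weight below pays for them in advance.

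\medskip
\noindent
{\bf Proof of Lemma \ref{lem:walks}.}
For a graph $H$ on $[n]$, write $|H|$ for its number of edges and $\sim$ for its adjacency relation. Let $a(x)$ be the degree of $x$ in $H$, let $b(x)=\sum_{y\sim x}a(y)$, and define
\begin{equation}
\label{eq:weight}
\phi_H(x)=1+\frac{2a(x)}{L}+\frac{2b(x)}{L^2}~.
\end{equation}
We show that if $|H|<k$, then for every vertex $x$,
\begin{equation}
\label{eq:step}
\sum_{y\sim x}\phi_H(y)+q\sum_{y\not\sim x,\ y\ne x}\phi_{H+xy}(y)\le L\,\phi_H(x)~.
\end{equation}

We have $\sum_ya(y)\le2k$, and hence $b(y)\le2k$ for every $y$. Also $a(y)+a(z)\le|H|+1\le k$ for every edge $yz$, and summing over the edges gives $\sum_yb(y)\le k^2$. Using $k\le sL$, $nq\le L$, and \eqref{eq:cond}, we obtain
\begin{align}
q\sum_{y\in[n]}\phi_H(y)&\le nq+\frac{4qk}{L}+\frac{2q\min(k^2,2kn)}{L^2}\nonumber\\
&\le nq+4qs+\min(2qs^2,4s)\le L-3~.\label{eq:average}
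\end{align}
Since $b(y)\le2k\le2sL$, the first sum in \eqref{eq:step} satisfies
\begin{equation}
\label{eq:old}
\sum_{y\sim x}\phi_H(y)\le a(x)+\frac{2b(x)}{L}+\frac{4s}{L}\,a(x)~.
\end{equation}
Adding a new edge $xy$ increases $a(y)$ by $1$ and $b(y)$ by $a(x)+1$. Thus, by \eqref{eq:average}, $nq\le L$, and $L\ge2$,
\begin{equation}
\label{eq:new}
q\sum_{y\not\sim x,\ y\ne x}\phi_{H+xy}(y)\le L-3+nq\left(\frac2L+\frac{2a(x)+2}{L^2}\right)\le L+\frac2L\,a(x)~.
\end{equation}
As $4s+2\le L$, the sum of \eqref{eq:old} and \eqref{eq:new} is at most $L+2a(x)+2b(x)/L=L\phi_H(x)$. This proves \eqref{eq:step}.

Now, for a walk $w=(x_0,\ldots,x_m)$ in the complete graph on $[n]$, let $H_w$ be the graph on $[n]$ formed by the edges that $w$ traverses. The probability that $w$ is a walk in $G_q$ is $q^{|H_w|}$. Put
\[
S_m=\sum_{w=(x_0,\ldots,x_m)}q^{|H_w|}\phi_{H_w}(x_m)~.
\]
Then $S_0=n$. Summing over the last step of the walk and applying \eqref{eq:step} gives $S_{m+1}\le LS_m$ for $m<k$.

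Finally, $k$ is even, so $\lambda_q^k\le\tr A_q^k$, the number of closed walks with $k$ steps in $G_q$. Each of these is determined by its first $k-1$ steps. Since $\phi_H\ge1$, we conclude that $\E\lambda_q^k\le S_{k-1}\le nL^{k-1}$. \qed

\begin{thebibliography}{99}

\bibitem{AlKrVu02}
N.~Alon, M.~Krivelevich, and V.~H. Vu.
On the concentration of eigenvalues of random symmetric matrices.
\emph{Israel J. Math.}, 131:259--267, 2002.

\bibitem{BaVH16}
A.~S. Bandeira and R.~van Handel.
Sharp nonasymptotic bounds on the norm of random matrices with independent entries.
\emph{Ann. Probab.}, 44:2479--2506, 2016.

\bibitem{ChDOXu26}
S.~O. Chan, T.~d'Orsi, and J.~Xu.
Strongly refuting random CSP without literals.
arXiv:2604.27336, 2026.

\bibitem{ChHuLi25}
Y.~Chen, X.~Hu, and P.~Li.
On concentration inequality of the Laplacian matrix of Erd\H{o}s-R\'enyi graphs.
arXiv:2502.02248, 2025.

\bibitem{ErKnYaYi13}
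L.~Erd\H{o}s, A.~Knowles, H.-T. Yau, and J.~Yin.
Spectral statistics of Erd\H{o}s-R\'enyi graphs I: Local semicircle law.
\emph{Ann. Probab.}, 41:2279--2375, 2013.

\bibitem{FuKo81}
Z.~F\"uredi and J.~Koml\'os.
The eigenvalues of random symmetric matrices.
\emph{Combinatorica}, 1:233--241, 1981.

\bibitem{Jan05}
S.~Janson.
The first eigenvalue of random graphs.
\emph{Combin. Probab. Comput.}, 14:815--828, 2005.

\bibitem{JPRTX21}
C.~Jones, A.~Potechin, G.~Rajendran, M.~Tulsiani, and J.~Xu.
Sum-of-squares lower bounds for sparse independent set.
In \emph{Proceedings of the 62nd IEEE Symposium on Foundations of Computer Science}, 2021.

\bibitem{KrSu03}
M.~Krivelevich and B.~Sudakov.
The largest eigenvalue of sparse random graphs.
\emph{Combin. Probab. Comput.}, 12:61--72, 2003.

\bibitem{LuMeZh20}
G.~Lugosi, S.~Mendelson, and N.~Zhivotovskiy.
Concentration of the spectral norm of Erd\H{o}s-R\'enyi random graphs.
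\emph{Bernoulli}, 26:2253--2274, 2020.
Numbering and constants are quoted from arXiv:1801.02157.

\bibitem{Mas90}
P.~Massart.
The tight constant in the Dvoretzky-Kiefer-Wolfowitz inequality.
\emph{Ann. Probab.}, 18:1269--1283, 1990.

\bibitem{Mit09}
P.~Mitra.
Entrywise bounds for eigenvectors of random graphs.
\emph{Electron. J. Combin.}, 16:R131, 2009.

\bibitem{ShWe86}
G.~R. Shorack and J.~A. Wellner.
\emph{Empirical Processes with Applications to Statistics}.
Wiley, New York, 1986.

\bibitem{Vu07}
V.~H. Vu.
Spectral norm of random matrices.
\emph{Combinatorica}, 27:721--736, 2007.

\end{thebibliography}

\end{document}
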